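\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\F{\mathcal{F}}
\def\a{{\bf a}}
\def\b{{\bf b}}
\def\e{{\bf e}}
\def\eps{\varepsilon}

\begin{document}

\title[Sharp lower bounds for flow polytopes]{Sharp lower bounds for the Ehrhart polynomials of flow polytopes, with applications to volumes}
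\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of lattice points and the volume of every flow polytope from below in terms of entropies attached to the vertices and edges of the graph. In the language of statistical physics, the Bethe approximation never exceeds the Kostant partition function. The bound for lattice points is optimal: for every graph and netflow it gives the exact growth rate on covers of large girth. This extends the theorems of Schrijver and Gurvits from perfect matchings to all integer flows. We also prove an explicit form of the bound. It gives the volume of the $k$th Birkhoff polytope up to a factor asymptotic to $\sqrt{ek}$, and it shows that Good's estimate for $k\times \ell$ contingency tables with constant margins never exceeds the true count by more than a factor $\sqrt{\min(k,\ell)}$.
\end{abstract}

\maketitle

\section{Introduction}
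\label{sec:intro}

The flow polytope $\F_G(\a)$ consists of the nonnegative flows on a graph $G$ with netflow $\a$. The Birkhoff, transportation, Chan--Robbins--Yuen and Tesler polytopes are all of this kind. The number of lattice points of $\F_G(\a)$ is the Kostant partition function $K_G(\a)$. For nonnegative netflows, the Lidskii formulas of Baldoni and Vergne \cite{BV}, explained geometrically by M\'esz\'aros and Morales \cite{MM}, express the volume and the Ehrhart polynomial through further values of $K_G$. They leave open how large these numbers are.

For perfect matchings of bipartite graphs there is an optimal lower bound. Schrijver \cite{Sch98} proved that a $d$-regular bipartite graph with $2k$ vertices has at least $\bigl((d-1)^{d-1}/d^{d-2}\bigr)^k$ perfect matchings, and the base of this exponential cannot be increased. Gurvits \cite{Gu11} showed more generally that a permanent is at least its Bethe approximation. Real stable polynomials extend this to flows with values in $\{0,1\}$ \cite{AO,SV}. For unrestricted flows, however, a source of netflow $r\ge2$ contributes a complete homogeneous symmetric polynomial $h_r$, and already $x^2+xy+y^2$ is not stable.

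Lower bounds for unrestricted flows are due to Barvinok \cite{Bar}, to Br\"and\'en, Leake and Pak \cite{BLP}, to Leake and Morales \cite{LM}, and to Leake and Mohammadi Yekta \cite{LY1}; see also \cite{LY2} for totally unimodular polytopes. For the volume of the $k$th Birkhoff polytope, the bounds of \cite{BLP,LY1} are too small by a factor $k^{k+o(k)}$. The general volume estimate of Barvinok and Rudelson \cite{BR} is guaranteed up to a factor exponential in the number of vertices.

In this paper we prove the analogue of the Schrijver--Gurvits theorem for all graphs and all integer netflows. Let $G$ be a connected graph on the vertex set $[n+1]$, with each edge directed toward its larger end, and let $\a\in\Z^{n+1}$ have sum zero. A {\em local flow} at the vertex $i$ assigns nonnegative numbers $x_e$ to the edges at $i$ so that outflow minus inflow equals $a_i$. Call an edge {\em inner} if it does not meet the vertex $n+1$. We write $H$ for Shannon entropy with natural logarithms, and
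\[
g(\alpha)=(\alpha+1)\log(\alpha+1)-\alpha\log\alpha .
\]
The remaining notation is in Section~\ref{sec:background}.

\begin{theorem}\label{thm:main}
For $i=1,\ldots,n$ let $\nu_i$ be a finitely supported probability distribution on the integer local flows at $i$.
\begin{itemize}
\item[(a)] If for each inner edge $e=(i,j)$ the coordinate $x_e$ has the same law $\mu_e$ under $\nu_i$ and $\nu_j$, then
\begin{equation}\label{eq:bethe}
\log K_G(\a)\ \ge\ \sum_{i=1}^n H(\nu_i)-\sum_{e\text{ inner}}H(\mu_e).
\end{equation}
\item[(b)] If for each inner edge $e=(i,j)$ the coordinate $x_e$ has the same mean $f_e$ under $\nu_i$ and $\nu_j$, then
\begin{equation}\label{eq:means}
\log K_G(\a)\ \ge\ \sum_{i=1}^n H(\nu_i)-\sum_{e\text{ inner}}g(f_e).
\end{equation}
\end{itemize}
\end{theorem}

The $\nu_i$ are chosen one vertex at a time and need not be the marginals of any random flow on $G$. Part (b) is the easier one to apply. Part (a) is sharp, in the following sense. Let
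\[
\beta(G,\a)=\max\Bigl(\,\sum_{i=1}^{n+1}H(\nu_i)-\sum_{e\in E(G)}H(\mu_e)\Bigr),
\]
where now all $n+1$ vertices carry distributions, with a common marginal $\mu_e$ on every edge.

\begin{theorem}\label{thm:sharp}
Every cover $\widetilde G$ of $G$ of degree $M$, with the lifted netflow $\widetilde\a$, satisfies $\log K_{\widetilde G}(\widetilde\a)\ge M\beta(G,\a)$. Along every sequence of covers whose girth tends to infinity,
\[
\frac1M\log K_{\widetilde G}(\widetilde\a)\longrightarrow\beta(G,\a).
\]
\end{theorem}

Thus $e^{\beta(G,\a)}$ is the largest lower bound for $K_G(\a)$ that is multiplicative under covers. Dilating the netflow gives bounds for the volume. Below, $\Vol$ is the leading coefficient of the Ehrhart polynomial and $h$ is differential entropy.

\begin{theorem}\label{thm:volume}
Suppose that the vertices $1,\ldots,n$ have degree at least two. For $i=1,\ldots,n$ let $\nu_i$ be a bounded probability density with bounded support on the real local flows at $i$. If the two laws of $x_e$ are both equal to $\mu_e$ on each inner edge, then
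\[
\log\Vol\F_G(\a)\ \ge\ \sum_{i=1}^n h(\nu_i)-\sum_{e\text{ inner}}h(\mu_e).
\]
If only the two means agree, with common value $f_e$, then the same holds with $1+\log f_e$ in place of $h(\mu_e)$.
\end{theorem}

For the next three families the bounds take a closed form. They are derived in Section~\ref{sec:explicit}.
\medskip

\noindent{\bf I. The Birkhoff polytope and its regular faces:} Let $G$ be a connected $d$-regular bipartite graph with $k$ sources of netflow $1$ and $k$ sinks of netflow $-1$. Then for all positive integers $t$,
\begin{equation}\label{eq:regular}
K_G(t\a)\ \ge\ \binom{t+d-1}{d-1}^{2k-1}\left(\frac{t^t\,d^d}{(t+d)^{t+d}}\right)^{k-1},
\qquad
\Vol\F_G(\a)\ \ge\ \frac{(d/e)^{d(k-1)}}{(d-1)!^{\,2k-1}}.
\end{equation}
The complete bipartite graph gives the Birkhoff polytope. Its volume exceeds this bound by the factor $(1+o(1))\sqrt{ek}$.
\medskip

\noindent{\bf II. Transportation polytopes:} Let $T$ be the number of $k\times\ell$ nonnegative integer matrices with row sums $r$ and column sums $c$, where $kr=\ell c=s>0$. Then
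\begin{equation}\label{eq:good}
T\ \ge\ \frac{1}{\sqrt{\min(k,\ell)}}\cdot\frac{\binom{r+\ell-1}{r}^{k}\binom{c+k-1}{c}^{\ell}}{\binom{s+k\ell-1}{s}}.
\end{equation}
The second factor is the estimate of Good \cite{Good}. Canfield and McKay \cite{CM10} proved that $T$ is asymptotic to $\sqrt e$ times this estimate in a wide range of parameters; \eqref{eq:good} holds for all of them. For arbitrary margins we obtain a bound that is always at least as strong as the one in \cite{BLP}.
\medskip

\noindent{\bf III. Bounded circulations:} Put independent uniform elements of $\{-t,\ldots,t\}$ on the edges of $G$, and let $A_i$ be the event that inflow equals outflow at $i$. Then
\begin{equation}\label{eq:correlation}
\PP(A_1\cap\cdots\cap A_{n+1})\ \ge\ \PP(A_1)\cdots\PP(A_n).
\end{equation}
The same holds for all symmetric log-concave edge laws with finite support. For fair coins it implies Schrijver's lower bound on Eulerian orientations \cite{Sch83}.
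\medskip

Several parts of our method have precedents. The doubling argument of Section~\ref{sec:pairs} extends one of Csikv\'ari and Imolay \cite{CI} for orientations. Cutting one edge at a time, as in Section~\ref{sec:means}, is the scheme of \cite{AO,SV}; we replace stability by total positivity and a correlation inequality for capacities. Reaching a Bethe bound through covers is the approach of Ruozzi \cite{Ru}, Csikv\'ari \cite{Cs} and Lelarge \cite{Le}, and we use Vontobel's count for random covers \cite{Vo}. Related decay of correlation results appear in \cite{LLM,CG}.

We do not bound the error of these estimates for general graphs with short cycles, and we prove optimality for lattice points only. The results concern the values of Ehrhart polynomials. They do not decide whether the Birkhoff or Chan--Robbins--Yuen polytopes are Ehrhart positive.

\subsection*{Outline}
Section~\ref{sec:background} introduces weighted networks, the setting of all our proofs. Section~\ref{sec:pairs} establishes two inequalities for pairs of flows. We prove \eqref{eq:means} in Section~\ref{sec:means}, and \eqref{eq:bethe} together with Theorem~\ref{thm:sharp} in Section~\ref{sec:bethe}. Section~\ref{sec:volume} treats volumes and Section~\ref{sec:explicit} the three families above.

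\section{Flow polytopes, networks and capacity}
\label{sec:background}

This section fixes notation. Graphs may have multiple edges but no loops. If $G$ has $m$ edges, the {\bf flow polytope} $\F_G(\a)$ is the set of $x\in\R^{m}_{\ge0}$ that restrict to a local flow at every vertex. The entries of $\a$ may have either sign. We put
\[
\Vol\F_G(\a)=\lim_{t\to\infty}K_G(t\a)/t^{m-n},
\]
so the normalized volume of \cite{MM} is $(m-n)!\Vol\F_G(\a)$. Densities on the local flows at a vertex of degree $d$ refer to Lebesgue measure in any $d-1$ of the coordinates.

A function $p:\Z\to\R_{\ge0}$ is {\bf log-concave} if $p(x)p(x+k+l)\le p(x+k)p(x+l)$ for all $x$ and all $k,l\ge0$. Equivalently, its support is an interval on which $\log p$ is concave. A {\bf weight} is a nonzero log-concave function with finite support.

A {\bf network} $N$ consists of a finite vertex set $V$, an extra point $*$ called the {\bf ground}, a finite set $E$ of directed edges on $V\cup\{*\}$, a weight $w_e$ for each edge, and a netflow $\a\in\Z^V$. Directed cycles are allowed. An edge is {\bf inner} if both ends lie in $V$. Let $\e_v$ be the basis vectors of $\Z^V$, put $\e_*=0$, and let $A$ be the $V\times E$ matrix whose column at the edge $(u,v)$ is $\e_u-\e_v$. For $\b\in\Z^V$ define
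\[
Z_N(\b)=\sum_{x\in\Z^E,\ Ax=\b}\ \prod_{e\in E}w_e(x_e),\qquad Z(N)=Z_N(\a).
\]
Nothing is imposed at the ground. Let $E_v$ be the set of edges at $v\in V$. The {\bf vertex function} $F_v$ on $\Z^{E_v}$ equals $\prod_{e\in E_v}w_e(x_e)$ if outflow minus inflow is $a_v$, and $0$ otherwise.

\begin{example}\label{ex:network}
Let $V=[n]$, take the vertex $n+1$ of $G$ as the ground, and let every $w_e$ be the indicator of $\{0,\ldots,C\}$. The equation at $n+1$ follows from the others, so $Z(N)=K_G(\a)$ for all large $C$.
\end{example}

A {\bf consistent family} $\nu$ consists of probability distributions $\nu_v$ on $\supp F_v$, $v\in V$, such that the two ends of each inner edge $e$ give the same law to $x_e$. For every edge let $\mu_e$ denote the law of $x_e$. Put
\[
\Phi(\nu)=\sum_{v\in V}H(\nu_v)-\sum_{e\text{ inner}}H(\mu_e)+\sum_{e\in E}\E_{\mu_e}\log w_e,
\qquad \beta(N)=\max_\nu\Phi(\nu).
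\]
The consistent families form a rational polytope on which $\Phi$ is continuous. A maximum over the empty set is $-\infty$.

A {\bf cover} $\widetilde N$ of degree $M$ has vertex set $V\times[M]$ and a single ground. Each inner edge $(u,v)$ is replaced by a perfect matching from $\{u\}\times[M]$ to $\{v\}\times[M]$. Each edge between $v$ and the ground is copied at every vertex above $v$. Weights and netflows are inherited. Cycles, girth and distances always refer to the graph of inner edges.

For a finitely supported $F:\Z^d\to\R_{\ge0}$ and $\alpha\in\R^d$, the {\bf capacity} \cite{Gu08} is
\[
\cpc_\alpha F=\inf_{\theta\in\R^d}\sum_xF(x)e^{\langle\theta,x-\alpha\rangle}.
\]
By Jensen's inequality, every distribution $\nu$ on $\supp F$ with mean $\alpha$ satisfies
\begin{equation}\label{eq:gibbs}
\log\cpc_\alpha F\ \ge\ H(\nu)+\E_\nu\log F.
\end{equation}
Taking $e^\theta=\alpha/(\alpha+1)$, or $\theta\to-\infty$ if $\alpha=0$, gives
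\begin{equation}\label{eq:geom}
\cpc_\alpha\mathbf 1_{\{0,\ldots,C\}}\le e^{g(\alpha)}\qquad(\alpha\ge0).
\end{equation}
Finally, two distributions $\pi,\pi'$ on $\Z$ satisfy
\begin{equation}\label{eq:lr}
\pi(y)\pi'(x)\le\pi(x)\pi'(y)\text{ for all }x<y
\quad\Longrightarrow\quad
\sum_{x\le s}\pi'(x)\le\sum_{x\le s}\pi(x)\text{ for all }s,
\end{equation}
as one sees by summing the hypothesis over $x\le s<y$.

\section{Two inequalities for pairs of flows}
\label{sec:pairs}

This section proves the two properties of networks that take the place of real stability.

\begin{proposition}\label{prop:exchange}
Let $o,u,v\in V\cup\{*\}$, not necessarily distinct, and put $\rho=\e_o-\e_u$ and $\sigma=\e_o-\e_v$. For all $\b\in\Z^V$ and all integers $k,l\ge0$,
\[
Z_N(\b)\,Z_N(\b+k\rho+l\sigma)\ \le\ Z_N(\b+k\rho)\,Z_N(\b+l\sigma).
\]
In particular, $Z_N$ is log-concave in each coordinate of $\b$.
\end{proposition}

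\begin{proposition}\label{prop:twocover}
Every cover $\widetilde N$ of degree $2$ satisfies $Z(\widetilde N)\le Z(N)^2$.
\end{proposition}

For Kostant partition functions, the case $u=v$ of Proposition~\ref{prop:exchange} is due to Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS}; see also \cite{LY2}. Both propositions reduce to counting points in boxes.

\subsection{Reduction to boxes}
For $c\in\Z^E$ let
\[
B(c)=\{y\in\Z^E:\ |y_e|\le c_e\text{ and }y_e\equiv c_e \ (\mathrm{mod}\ 2)\text{ for all }e\},
\]
which is empty unless $c\ge0$. Let $n(c,\b)$ be the number of $y\in B(c)$ with $Ay=\b$.

Encode a pair $x,x'\in\Z^E$ by $z=x+x'$ and $y=x-x'$. For fixed $z_e$, the function
\[
y_e\longmapsto w_e\Bigl(\frac{z_e+y_e}2\Bigr)w_e\Bigl(\frac{z_e-y_e}2\Bigr),\qquad y_e\equiv z_e\ (\mathrm{mod}\ 2),
\]
is even, and by log-concavity it is nonincreasing in $|y_e|$. Hence the product of these functions over all edges is a nonnegative combination of indicators of boxes $B(c)$, with coefficients depending only on $z$. Summing over all $z$ with $Az=\b+\b'$ gives
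\begin{equation}\label{eq:boxes}
Z_N(\b)Z_N(\b')=\sum_c\omega_{\b+\b'}(c)\,n(c,\b-\b'),
\end{equation}
where the coefficients $\omega_{\b+\b'}(c)\ge0$ depend on $\b$ and $\b'$ only through their sum.

We apply the same encoding once more inside a box. Since $\max(|p+q|,|p-q|)=|p|+|q|$ for real numbers, the map $(y,y')\mapsto(p,q)=\bigl(\frac{y+y'}2,\frac{y-y'}2\bigr)$ is a bijection from $B(c)^2$ onto
\begin{equation}\label{eq:fold}
D(c)=\{(p,q)\in\Z^E\times\Z^E:\ p\in B(c-|q|)\}=\{(p,q)\in\Z^E\times\Z^E:\ q\in B(c-|p|)\}.
\end{equation}
Here absolute values are taken coordinatewise.

\subsection{Proofs of the two inequalities}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
We may assume $u,v\ne o$. By \eqref{eq:boxes} it suffices to show that $n=n(c,k\rho+l\sigma)$ is at most $n'=n(c,k\rho-l\sigma)$ for every $c\ge0$. We use induction on $\sum_ec_e$, and we may assume $n\ge1$.

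First we show $n'\ge1$. Let $y\in B(c)$ satisfy $Ay=k\rho+l\sigma$. Reverse the edges on which $y$ is negative, and regard the ground as a vertex. Then $y$ decomposes into directed cycles, $k$ directed paths from $o$ to $u$, and $l$ directed paths from $o$ to $v$. Let $y'$ be the sum of the last $l$ paths, written in the original orientation. Each $y'_e$ lies between $0$ and $y_e$. So $y-2y'\in B(c)$, and $A(y-2y')=k\rho-l\sigma$.

Next, \eqref{eq:fold} gives for every $\b$
\[
n(c,\b)^2-n(c,\b)=\sum_{q\ne0,\ Aq=0}n(c-|q|,\b).
\]
The induction hypothesis yields $n^2-n\le n'^2-n'$. As $n'\ge1$, it follows that $n\le n'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twocover}]
For each edge choose an end in $V$, and let $x_e,x'_e$ be the flows on the lifts that meet the first and the second copy of that end. If the matching above an inner edge exchanges the two copies, negate the entry of $A$ at the other end of this edge. Call the resulting matrix $\widetilde A$. With $z=x+x'$ and $y=x-x'$, the equations of $\widetilde N$ read $Az=2\a$ and $\widetilde Ay=0$. The derivation of \eqref{eq:boxes} therefore gives
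\[
Z(\widetilde N)=\sum_c\omega_{2\a}(c)\,\widetilde n(c),\qquad Z(N)^2=\sum_c\omega_{2\a}(c)\,n(c),
\]
where $\widetilde n(c)$ counts the $y\in B(c)$ with $\widetilde Ay=0$ and $n(c)=n(c,0)$. We prove $\widetilde n(c)\le n(c)$ by induction on $\sum_ec_e$. We may assume $\widetilde n(c)\ge1$.

Then $Ac\equiv0\pmod2$. So the edges with $c_e$ odd form a subgraph with even degree at each vertex of $V$, and hence also at the ground. Splitting this subgraph into cycles and sending a unit of flow around each shows that $n(c)\ge1$.

Let $S$ be the number of $(p,q)\in D(c)$ with $Ap=0$ and $\widetilde Aq=0$. The two descriptions in \eqref{eq:fold} and the induction hypothesis give
\begin{align*}
\widetilde n(c)^2-\widetilde n(c)&=\sum_{q\ne0,\ \widetilde Aq=0}\widetilde n(c-|q|)\ \le\sum_{q\ne0,\ \widetilde Aq=0}n(c-|q|)=S-n(c),\\
S-\widetilde n(c)&=\sum_{p\ne0,\ Ap=0}\widetilde n(c-|p|)\ \le\sum_{p\ne0,\ Ap=0}n(c-|p|)=n(c)^2-n(c).
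\end{align*}
Adding them, we obtain $(\widetilde n(c)-1)^2\le(n(c)-1)^2$. Since $n(c)\ge1$, the claim follows.
\end{proof}

\section{Proof of the bound with matching means}
\label{sec:means}

In this section we prove a weighted form of \eqref{eq:means}.

\begin{theorem}\label{thm:capacity}
For every network $N$ and every $f\in\R^E$,
\[
Z(N)\prod_{e\text{ inner}}\cpc_{f_e}w_e\ \ge\ \prod_{v\in V}\cpc_{f|_{E_v}}F_v .
\]
\end{theorem}

The proof cuts the inner edges one by one. We first treat an edge whose two sides are independent, and then a general edge.

\subsection{A correlation inequality for capacities}

\begin{lemma}\label{lem:oned}
Let $w$ be a weight, let $p$ and $q$ be log-concave, and let $\alpha\in\R$. Then
\[
\cpc_\alpha(wp)\,\cpc_\alpha(wq)\ \le\ \cpc_\alpha(w)\sum_xw(x)p(x)q(x).
\]
\end{lemma}

\begin{proof}
Let $I$ be the convex hull of $\supp w$. If $\alpha\notin I$, the left side is zero. If $\alpha$ is an endpoint of $I$, each capacity is the value of the function at $\alpha$, and the claim is clear. So let $\alpha$ be interior to $I$.

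We may assume that $p$ and $q$ are positive on $\supp w$. Indeed, the claim is trivial if one of them vanishes identically there. Otherwise, restrict them to $\supp w$ and extend them beyond their supports by geometric tails of small ratio. This preserves log-concavity and does not decrease the left side, and the right side converges as the ratio tends to zero.

Extend $\varphi=\log p$ and $\psi=\log q$ piecewise linearly to concave functions on $I$. Put
\[
\Psi(s,t)=\min_\theta\ \log\sum_xw(x)e^{s\varphi(x)+t\psi(x)+\theta(x-\alpha)}.
\]
The function being minimized has positive second derivative in $\theta$ and tends to infinity with $|\theta|$. So the minimizer depends smoothly on $(s,t)$. Let $X$ have probabilities proportional to the summands at the minimizer. Differentiation gives
\[
\partial_s\partial_t\Psi=\Cov(\varphi(X),\psi(X))-\frac{\Cov(\varphi(X),X)\Cov(X,\psi(X))}{\Var X}=\E\bigl[\varphi^\perp(X)\psi(X)\bigr],
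\]
where $\varphi^\perp$ is $\varphi$ minus its orthogonal projection onto the affine functions of $X$.

The function $\varphi^\perp$ is concave with mean zero, so $J=\{\varphi^\perp\ge0\}$ is a nonempty closed subinterval of $I$. Let $L$ be the affine function that agrees with $\psi$ at the ends of $J$, or a supporting line of $\psi$ at $J$ if $J$ is a point. Then $\psi\ge L$ on $J$ and $\psi\le L$ outside $J$. Hence
\[
\partial_s\partial_t\Psi=\E\bigl[\varphi^\perp(X)(\psi(X)-L(X))\bigr]\ge0 .
\]
Integrating over the unit square gives $\cpc_\alpha(wp)\cpc_\alpha(wq)\le\cpc_\alpha(w)\cpc_\alpha(wpq)$. The last capacity is at most $\sum_x w(x)p(x)q(x)$.
\end{proof}

\subsection{Cutting an edge}
Let $e=(u,v)$ be an inner edge of weight $w$, and let $N'$ be $N$ with $e$ deleted. Put
\[
F(x,y)=Z_{N'}(\a-x\e_u+y\e_v),\qquad \widehat F(x,y)=w(x)F(x,y)w(y).
\]
Thus $x$ units leave $u$ and $y$ units enter $v$, and $Z(N)=\sum_xw(x)F(x,x)$.

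\begin{lemma}\label{lem:cut}
For every $\alpha\in\R$ we have $\cpc_{(\alpha,\alpha)}\widehat F\le Z(N)\cpc_\alpha w$.
\end{lemma}

\begin{proof}
Assume that the left side is positive. Then $\alpha$ lies in the convex hull of $\supp w$, so $\cpc_\alpha w>0$. Put $\kappa=\cpc_{(\alpha,\alpha)}\widehat F/\cpc_\alpha w$. Let $T$ be the matrix $\bigl(w(x)F(x,y)\bigr)_{x,y\in\supp w}$, with spectral radius $\lambda$. We show that $\kappa\le\lambda\le\tr T=Z(N)$.

Define $p_0=1$ and
\[
p_{j+1}(y)=\sum_xp_j(x)w(x)F(x,y),\qquad q_\theta(x)=\sum_yF(x,y)w(y)e^{\theta(y-\alpha)}.
\]
These functions are log-concave by Proposition~\ref{prop:exchange}. Indeed, $p_j$ is the partition function of a chain of $j$ copies of $N'$, viewed as a function of the netflow at $v$ in the last copy. In this chain, the vertex $u$ of each copy is joined by an edge of weight $w$ to the vertex $v$ of the preceding copy, or to the ground for the first copy. Likewise, $q_\theta$ comes from $N'$ with one added edge from the ground to $v$. Lemma~\ref{lem:oned} gives, for each $\theta$,
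\[
\sum_yw(y)p_{j+1}(y)e^{\theta(y-\alpha)}=\sum_xw(x)p_j(x)q_\theta(x)\ \ge\ \frac{\cpc_\alpha(wp_j)\cpc_\alpha(wq_\theta)}{\cpc_\alpha w}\ \ge\ \kappa\cpc_\alpha(wp_j).
\]
Hence $\cpc_\alpha(wp_j)\ge\kappa^j\cpc_\alpha w$ for all $j$. On $\supp w$, the values of $p_j$ are the column sums of $T^j$. Therefore $\lambda\ge\kappa>0$.

Choose a nonzero vector $r\ge0$ with $Tr=\lambda r$, and let $x_1<\cdots<x_s$ be its support. The matrix $P_{ij}=T(x_i,x_j)r(x_j)/(\lambda r(x_i))$ is stochastic. Proposition~\ref{prop:exchange} with $o=*$ gives
\[
F(x,y')F(x',y)\le F(x,y)F(x',y')\qquad(x<x',\ y<y').
\]
By \eqref{eq:lr}, the partial row sums $Q_{ij}=P_{i1}+\cdots+P_{ij}$ are therefore nonincreasing in $i$. With $Q_{i0}=0$ for $i\ge0$, we get
\[
\tr P=\sum_{i=1}^s(Q_{ii}-Q_{i,i-1})\ \ge\ \sum_{i=1}^s(Q_{ii}-Q_{i-1,i-1})=Q_{ss}=1 .
\]
Thus $\tr T\ge\lambda\tr P\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
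We use induction on the number of inner edges. If there are none, then $Z(N)=\prod_v\sum_xF_v(x)$ and the claim is immediate.

Otherwise take an inner edge $e=(u,v)$ and put $\alpha=f_e$. Replace $e$ by an edge $(u,*)$ of weight $w_e(x)e^{\theta(x-\alpha)}$ and an edge $(*,v)$ of weight $w_e(y)e^{\theta'(y-\alpha)}$, and give both new edges the $f$-value $\alpha$. The capacities of the vertex functions do not change. The infimum of the new partition function over $\theta,\theta'$ is $\cpc_{(\alpha,\alpha)}\widehat F$. Apply the induction hypothesis for each $\theta,\theta'$, take the infimum, and use Lemma~\ref{lem:cut}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:means}]
Apply Theorem~\ref{thm:capacity} to the network of Example~\ref{ex:network}, with $C$ larger than all values taken under the $\nu_i$ and with $f$ the vector of means. Then use \eqref{eq:gibbs} and \eqref{eq:geom}.
\end{proof}

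\section{Proof of the Bethe bound and of its optimality}
\label{sec:bethe}

This section proves the following weighted form of \eqref{eq:bethe} and Theorem~\ref{thm:sharp}. For a cover $\widetilde N$, let $b_R(\widetilde N)$ be the number of vertices whose ball of radius $R$ does not induce a tree. A sequence of covers, of degrees $M$, is {\bf locally tree-like} if $b_R/M\to0$ for each $R$.

\begin{theorem}\label{thm:network}
Every cover $\widetilde N$ of degree $M\ge1$ satisfies $\log Z(\widetilde N)\ge M\beta(N)$. Along every locally tree-like sequence of covers, $\frac1M\log Z(\widetilde N)\to\beta(N)$.
\end{theorem}

We compare two kinds of covers. Iterated covers of degree $2$ are controlled by Proposition~\ref{prop:twocover}, while random covers have an explicit average. Once the vertices are allowed to leak, the two kinds have the same growth rate.

\subsection{Leaking vertices}
For $0<\eps\le1$ put
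\begin{equation}\label{eq:leak}
Z_{N,\eps}(\b)=\sum_{x\in\Z^E}\ \prod_{e\in E}w_e(x_e)\prod_{v\in V}\eps^{|b_v-(Ax)_v|},\qquad Z_\eps(N)=Z_{N,\eps}(\a).
\end{equation}
We give $x$ a probability proportional to its summand. The sum is the partition function of the network $N_\eps$ obtained by adding at each vertex an edge to the ground of weight $\eps^{|x|}$. We truncate this weight to an interval that contains every value that can occur for the netflows in question. So the results of Section~\ref{sec:pairs} apply to \eqref{eq:leak}. Moreover,
\begin{equation}\label{eq:ratio}
\eps\le Z_{N,\eps}(\b+\e_v)/Z_{N,\eps}(\b)\le\eps^{-1}.
\end{equation}

Fix $N$ and $0<\eps_0<1$. An {\bf $N$-tree} is a network whose inner edges form a rooted tree, whose vertices have degree at most the largest degree of a vertex of $N$, and whose weights have the form $w_e(\pm x)$ with $e$ an edge of $N$.

\begin{lemma}\label{lem:decay}
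There is a sequence $\eta_R\to0$ with the following property. Let $T$ be an $N$-tree, let $\eps_0\le\eps\le1$, and let the netflows $\b,\b'$ agree at all vertices of depth less than $R$, where $R\ge1$. Then the two laws of the flows on the edges at the root have total variation distance at most $\eta_R$.
\end{lemma}

\begin{proof}
Let $o$ be the root and $r(\b)=Z_{T,\eps}(\b+\e_o)/Z_{T,\eps}(\b)$. For $R\ge0$ let $\Lambda_R$ be the supremum of $r(\b')/r(\b)$ over all $T,\eps,\b,\b'$ as in the statement. By \eqref{eq:ratio}, $1\le\Lambda_R\le\eps_0^{-2}$.

Let $R\ge1$. Reversing edges and reflecting their weights, we may direct the edges $e_1,\ldots,e_d$ at $o$ away from $o$. If $e_j$ leads to the root $v_j$ of a subtree $T_j$, put
\[
m_j(x)=w_{e_j}(x)\,Z_{T_j,\eps}(\b|_{T_j}+x\e_{v_j}).
\]
If $e_j$ leads to the ground, put $m_j=w_{e_j}$. Each $m_j$ is log-concave. The flows at the root have the law $\pi_s$ with $s=b_o$, where
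\[
\pi_s(x)\ \propto\ \eps^{|s-x_1-\cdots-x_d|}\prod_{j=1}^dm_j(x_j)
\]
on the box $Q=\prod_j\supp w_{e_j}$. The size of $Q$ is bounded in terms of $N$. By \eqref{eq:ratio}, every point of $Q$ has probability at least some $\delta>0$ that depends only on $N$ and $\eps_0$.

We can couple $X\sim\pi_s$ and $Y\sim\pi_{s+1}$ so that $Y-X$ is zero or a standard basis vector. This is a form of Efron's theorem \cite{Ef}, and it follows by induction on $d$. The laws of $X_d$ and $Y_d$ are proportional to $m_d(x)q(s-x)$ and $m_d(x)q(s+1-x)$, where $q$ is a convolution of log-concave functions and so is log-concave. By \eqref{eq:lr}, applied twice, the quantile coupling has $X_d\le Y_d\le X_d+1$. If $Y_d=X_d+1$, the other coordinates have the same conditional law and we make them equal. If $Y_d=X_d$, we use the induction hypothesis.

Define $m'_j$ and $\pi'_s$ from $\b'$, and put $D(x)=\prod_jm'_j(x_j)/m_j(x_j)$. The subtrees are $N$-trees, so a unit step in $Q$ changes $D$ by a factor at most $\Lambda_{R-1}$. If $X$ is the maximal corner $x^*$ of $Q$, then necessarily $Y=X$. Therefore
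\[
\frac{r(\b')}{r(\b)}=\frac{\E D(Y)}{\E D(X)}\ \le\ \Lambda_{R-1}-(\Lambda_{R-1}-1)\frac{\pi_s(x^*)D(x^*)}{\E D(X)}=\Lambda_{R-1}-(\Lambda_{R-1}-1)\pi'_s(x^*).
\]
Hence $\Lambda_R-1\le(1-\delta)(\Lambda_{R-1}-1)$, and $\Lambda_R\to1$. Finally, $\pi'_s/\pi_s$ is proportional to $D$, which varies on $Q$ by at most a fixed power of $\Lambda_{R-1}$.
\end{proof}

\subsection{Covers of large girth}
The next observation is attributed to Linial in \cite{Cs}.

\begin{lemma}\label{lem:girth}
Repeatedly taking covers of degree $2$ produces covers of $N$ of arbitrarily large girth.
\end{lemma}

\begin{proof}
Suppose that the girth $\ell$ is finite. A cover has girth at least $\ell$, and its $\ell$-cycles lie above $\ell$-cycles. In a uniformly random cover of degree $2$, each $\ell$-cycle has two lifts of length $\ell$ with probability $1/2$, and none otherwise. So the number of $\ell$-cycles is unchanged on average. The trivial cover doubles it, so some cover decreases it. Now iterate.
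\end{proof}

\begin{lemma}\label{lem:limit}
For each $0<\eps<1$ there are numbers $\phi(\eps)$, $C$ and a sequence $\eta'_R\to0$ such that, for all $R\ge1$ and all covers $\widetilde N$ of degree $M$,
\[
\Bigl|\frac1M\log Z_\eps(\widetilde N)-\phi(\eps)\Bigr|\ \le\ \eta'_R+C\,\frac{b_R(\widetilde N)}M .
\]
\end{lemma}

\begin{proof}
The number $\frac1M\log Z_1(\widetilde N)=\sum_{e\in E}\log\sum_xw_e(x)$ does not depend on the cover. For $\eps\le\tau\le1$, we have
\[
\tau\,\frac{d}{d\tau}\log Z_\tau(\widetilde N)=\sum_{\widetilde v}\E\,\bigl|a_{\widetilde v}-(Ax)_{\widetilde v}\bigr| ,
\]
where $A$ now belongs to $\widetilde N$. Each term is bounded in terms of $N$.

Suppose that the ball of radius $R$ around $\widetilde v$ induces a tree. Together with its edges to the ground, this is an $N$-tree that depends only on $R$ and on the vertex $v$ below $\widetilde v$. Condition on the flows on all other edges. This changes the netflow of the tree at depth $R$ only. By Lemma~\ref{lem:decay} with $\eps_0=\eps$, the term of $\widetilde v$ is within $O(\eta_R)$ of a number that depends only on $v$, $R$ and $\tau$.

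Integrating over $\tau$, we obtain numbers $\phi_R$, independent of the cover, with
\[
\frac1M\log Z_\eps(\widetilde N)=\phi_R+O(\eta_R)+O(b_R(\widetilde N)/M).
\]
The implied constants depend only on $N$ and $\eps$. A cover of large girth shows that $|\phi_R-\phi_{R'}|=O(\eta_R+\eta_{R'})$. So $\phi_R$ converges, and we let $\phi(\eps)$ be its limit.
\end{proof}

\subsection{Random covers}

\begin{lemma}\label{lem:random}
For $0<\eps<1$ we have $\phi(\eps)=\beta(N_\eps)$.
\end{lemma}

\begin{proof}
Let $\widetilde N$ be the cover of degree $M$ given by independent uniform matchings. We evaluate $\E Z_\eps(\widetilde N)$ in two ways.

The first is that of \cite{Vo}. Assign to each vertex above $v$ a point in the support of the vertex function of $N_\eps$ at $v$, and let $\nu_v$ be the empirical distribution of these $M$ points. The assignment can define a flow only if $\nu$ is consistent. In that case the matching above an inner edge $e$ respects it with probability $\binom M{M\mu_e}^{-1}$, the reciprocal of a multinomial coefficient. Hence
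\[
\E Z_\eps(\widetilde N)=\sum_\nu\ \prod_v\binom M{M\nu_v}\prod_{e\text{ inner}}\binom M{M\mu_e}^{-1}\prod_e\prod_xw_e(x)^{M\mu_e(x)}=\sum_\nu e^{M\Phi(\nu)+O(\log M)},
\]
summed over the consistent families of $N_\eps$ for which all $M\nu_v$ are integral. The number of terms is polynomial in $M$, and rational families are dense. So
\begin{equation}\label{eq:annealed}
\limsup_{M\to\infty}\frac1M\log\E Z_\eps(\widetilde N)=\beta(N_\eps).
\end{equation}

For the second, fix $R$, put $L=2R+1$, fix $0<\xi<1/(4L)$, and let $k=\lceil\xi M\rceil$. A cycle of length $\ell\le L$ in $\widetilde N$ is specified by one of boundedly many closed walks in $N$ and by $\ell$ elements of $[M]$. For large $M$, a given family of $k$ vertex-disjoint such cycles, of total length $s$, is present with probability at most $(2/M)^s$. So the probability that $\widetilde N$ contains such a family is at most $C_1^k/k!$, with $C_1$ independent of $M$. This is smaller than every exponential in $M$. Since $Z_\eps(\widetilde N)=e^{O(M)}$ from above and below, these covers do not affect the limit in \eqref{eq:annealed}.

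In any other cover, fewer than $kL$ vertices meet all cycles of length at most $L$. A ball of radius $R$ that does not induce a tree contains such a cycle. Hence $b_R\le C_2k$, where $C_2$ depends only on $N$ and $R$. By Lemma~\ref{lem:limit}, the left side of \eqref{eq:annealed} is within $\eta'_R+CC_2\xi$ of $\phi(\eps)$. Let $\xi\to0$ and then $R\to\infty$.
\end{proof}

\subsection{Counting the lattice points}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
The polytope of consistent families of $N_\eps$ does not depend on $\eps$. On it, $\Phi$ equals a fixed continuous function minus $\log(1/\eps)$ times the expected total absolute flow on the added edges. The families for which this expectation is zero are exactly the consistent families of $N$, and they have the same value of $\Phi$ in both networks. By compactness, $\beta(N_\eps)$ decreases to $\beta(N)$ as $\eps\to0$.

Apply Proposition~\ref{prop:twocover} along the covers of Lemma~\ref{lem:girth}. With Lemmas~\ref{lem:limit} and \ref{lem:random} this gives
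\[
\log Z_\eps(N)\ \ge\ \phi(\eps)=\beta(N_\eps)\ \ge\ \beta(N).
\]
Letting $\eps\to0$, we obtain $\log Z(N)\ge\beta(N)$. This holds for every network. Consistent families lift to covers, so $\log Z(\widetilde N)\ge\beta(\widetilde N)\ge M\beta(N)$.

Along a locally tree-like sequence, the inequality $Z\le Z_\eps$ and Lemma~\ref{lem:limit} give
\[
\limsup\frac1M\log Z(\widetilde N)\le\phi(\eps)=\beta(N_\eps).
\]
Let $\eps\to0$ once more.
\end{proof}

\begin{proof}[Proof of \eqref{eq:bethe} and of Theorem~\ref{thm:sharp}]
For \eqref{eq:bethe}, apply Theorem~\ref{thm:network} with $M=1$ to the network of Example~\ref{ex:network}, with $C$ large.

For Theorem~\ref{thm:sharp}, use the same weights but take $V=[n+1]$ and an isolated ground. Define $C_i=\max(a_i,0)+\sum_{(j,i)\in E(G)}C_j$ recursively. By induction on $i$, an edge leaving $i$ carries at most $C_i$. This holds for every flow on every cover, and for every family of distributions with matching marginals. So for $C\ge\max_iC_i$ we have $Z(\widetilde N)=K_{\widetilde G}(\widetilde\a)$ and $\beta(N)=\beta(G,\a)$.
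\end{proof}

\begin{example}
Let $G$ be the complete graph on four vertices and $\a=(1,1,1,-3)$, so that $K_G(\a)=7$. Let $\nu_1$ send its unit to the vertices $2,3,4$ with probabilities $\frac37,\frac27,\frac27$. Under $\nu_2$, give $x_{12}$ the same law and split the outflow uniformly. Under $\nu_3$, let $x_{13}$ and $x_{23}$ be independent with the prescribed laws. The right side of \eqref{eq:bethe} is $H(\nu_1)+\frac37\log3+\frac47\log2=\log7$.
\end{example}

\section{Proof of the volume bounds}
\label{sec:volume}

We pass to volumes by rounding real local flows in a way that respects the edge marginals.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Fix a positive integer $t$ and a vertex $i\le n$ with edges $e_1,\ldots,e_d$. Let $s_j=1$ if $e_j$ leaves $i$ and $s_j=-1$ otherwise. Take $x\sim\nu_i$ and an independent $U$ uniform on $[0,1)$. Put
\[
S_j=\Bigl\lfloor t\sum_{l\le j}s_lx_{e_l}+U\Bigr\rfloor,\qquad \widehat x_{e_j}=s_j(S_j-S_{j-1}).
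\]
Since $S_0=0$ and $S_d=ta_i$, the vector $\widehat x$ is an integer local flow for $t\a$. Call its law $\widehat\nu_i$. Given $x$, the coordinate $\widehat x_e$ lies in $\{\lfloor tx_e\rfloor,\lceil tx_e\rceil\}$ and has mean $tx_e$. So the law of $\widehat x_e$ depends only on the law of $x_e$, and its mean is $t\,\E x_e$. Thus either hypothesis of the theorem passes to the $\widehat\nu_i$.

Given $U$, the vector $\widehat x$ records which cell of a grid contains $x$, and the cells have volume $t^{-(d-1)}$. Hence
\[
H(\widehat\nu_i)\ \ge\ H(\widehat x\mid U)\ \ge\ h(\nu_i)+(d-1)\log t .
\]
For an inner edge, add to $\widehat x_e$ an independent uniform element of $[0,1)$ and divide by $t$. The result has differential entropy $H(\widehat x_e)-\log t$, stays in a fixed bounded interval, and converges in law to $x_e$. Differential entropy on a bounded interval is upper semicontinuous under weak convergence. So $H(\widehat x_e)\le h(\mu_e)+\log t+o(1)$. Also $f_e>0$, and $g(tf_e)=1+\log f_e+\log t+o(1)$.

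Insert these estimates in Theorem~\ref{thm:main}. The total coefficient of $\log t$ is
\[
\sum_{i=1}^n(\deg i-1)-\#\{\text{inner edges}\}=m-n .
\]
Subtract $(m-n)\log t$ and let $t\to\infty$.
\end{proof}

\section{Explicit bounds for three families of flow polytopes}
\label{sec:explicit}

We now derive the inequalities displayed in the introduction.

\subsection{The Birkhoff polytope and its regular faces}

\begin{corollary}\label{cor:regular}
The inequalities \eqref{eq:regular} hold.
\end{corollary}

\begin{proof}
Let each $\nu_i$ be uniform on the $\binom{t+d-1}{d-1}$ weak compositions of $t$ into $d$ parts. All means equal $t/d$, and there are $d(k-1)$ inner edges. Since $e^{-dg(t/d)}=t^td^d/(t+d)^{t+d}$, the first inequality is \eqref{eq:means}. The second follows on dividing by $t^{dk-2k+1}$ and letting $t\to\infty$.
\end{proof}

Canfield and McKay \cite{CM09} showed that, in our normalization, the $k$th Birkhoff polytope has volume
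\[
(2\pi)^{-k+1/2}\,k^{-k^2+k}\,e^{k^2+1/3+o(1)}.
\]
By Stirling's formula, the bound in \eqref{eq:regular} with $d=k$ is $(2\pi)^{-k+1/2}k^{-k^2+k-1/2}e^{k^2-1/6+o(1)}$. The ratio is asymptotic to $\sqrt{ek}$.

The optimal constant for regular graphs comes from Theorem~\ref{thm:sharp}.

\begin{corollary}
Let
\[
\beta_{d,t}=\max_\nu\Bigl(2H(\nu)-\sum_{j=1}^dH(\nu^{(j)})\Bigr),
\]
where $\nu$ is a distribution on the weak compositions of $t$ into $d$ parts, with marginals $\nu^{(j)}$. Every $d$-regular bipartite graph with $2k$ vertices has at least $e^{k\beta_{d,t}}$ nonnegative integer edge labelings with all vertex sums $t$. If the girth tends to infinity, the number of such labelings is $e^{k\beta_{d,t}+o(k)}$.
\end{corollary}

\begin{proof}
By K\"onig's edge coloring theorem, such a graph is a cover of degree $k$ of the graph with two vertices and $d$ edges. In the definition of $\beta$ for that graph we may take $\nu_1=\nu_2$, by keeping the one with larger entropy.
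\end{proof}

For $t=1$, the uniform distribution recovers Schrijver's bound.

\subsection{Transportation polytopes}
For a polynomial $P$, write $\cpc_\alpha P=\inf_{x>0}P(x)/x^\alpha$. This is the capacity of its coefficient function.

\begin{corollary}\label{cor:tables}
Let $(f_{ij})$ be a nonnegative real $k\times\ell$ matrix with integer row sums $r_i$ and integer column sums $c_j$. The number of nonnegative integer matrices with these margins is at least
\[
\prod_{i=1}^k\cpc_{(f_{i1},\ldots,f_{i\ell})}h_{r_i}\ \prod_{j=1}^{\ell-1}\cpc_{(f_{1j},\ldots,f_{kj})}h_{c_j}\ \prod_{i=1}^k\prod_{j=1}^{\ell-1}e^{-g(f_{ij})}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:capacity} and \eqref{eq:geom} to the complete bipartite graph, with the last column as the ground.
\end{proof}

\begin{remark}
A log-concave sequence $(p_j)_{j\ge0}$ satisfies $p_r\ge e^{-g(r)}\inf_{z>0}z^{-r}\sum_jp_jz^j$; see \cite{BLP,LY1}. Taking $p_j=h_j(x)$ gives $\log\cpc_\alpha h_r\ge\sum_ig(\alpha_i)-g(r)$ whenever $\sum_i\alpha_i=r$. So the logarithm of the bound in Corollary~\ref{cor:tables} is at least
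\[
\sum_{i,j}g(f_{ij})-\sum_{i}g(r_i)-\sum_{j<\ell}g(c_j).
\]
The maximum of this expression over $f$ is the bound of \cite[Thm.~2.1]{BLP} for unrestricted entries, in its dual form.
\end{remark}

\begin{corollary}
The inequality \eqref{eq:good} holds.
\end{corollary}

\begin{proof}
By symmetry we may assume $\ell\le k$. The case $\ell=1$ is an equality, so let $\ell\ge2$. Put $P(c,k)=\binom{c+k-1}ce^{-kg(c/k)}$. With uniform $\nu_i$, the inequality \eqref{eq:means} reads
\[
T\ \ge\ \binom{r+\ell-1}r^k\binom{c+k-1}c^{\ell-1}e^{-k(\ell-1)g(c/k)}.
\]
The right side is Good's estimate multiplied by $P(\ell c,\ell k)/P(c,k)$.

Write $j!=\sqrt{2\pi j}\,(j/e)^je^{\delta_j}$, where $\frac1{13j}<\delta_j<\frac1{12j}$, and put $\Delta(c,k)=\delta_c+\delta_k-\delta_{c+k}$. Then
\[
P(c,k)=\frac k{c+k}\sqrt{\frac{c+k}{2\pi ck}}\;e^{-\Delta(c,k)},
\qquad\text{so}\qquad
\frac{P(\ell c,\ell k)}{P(c,k)}=\frac{e^{\Delta(c,k)-\Delta(\ell c,\ell k)}}{\sqrt\ell}.
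\]
With $u=\frac1c+\frac1k$ we have $\frac1{c+k}\le\frac u4$. Therefore $\Delta(c,k)\ge\bigl(\frac1{13}-\frac1{48}\bigr)u>\frac u{24}\ge\Delta(\ell c,\ell k)$.
\end{proof}

\subsection{Bounded circulations}

\begin{corollary}
Put independent integer random variables $X_e$ on the edges of $G$. Suppose that each has a finitely supported log-concave law, symmetric about its mean $f_e$, and that the netflow $\a$ of $f$ is integral. Let $A_i$ be the event that $X$ has netflow $a_i$ at the vertex $i$. Then \eqref{eq:correlation} holds.
\end{corollary}

\begin{proof}
Let $w_e$ be the law of $X_e$, and take the vertex $n+1$ as the ground. Then $Z(N)$ is the left side of \eqref{eq:correlation}, and $\cpc_{f_e}w_e\le1$. Each $F_i$ is invariant under $x\mapsto2f|_{E_i}-x$. By convexity, the infimum defining its capacity is attained at $\theta=0$, where it equals $\PP(A_i)$. Now apply Theorem~\ref{thm:capacity}.
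\end{proof}

\end{document}
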